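\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\tdiv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\et}{\text{\rm \'et}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Disjoint divisors and semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on results of Totaro and Pereira, Bogomolov, Pirutka and Silberstein showed that $\rho_w(X)+1$ or more pairwise-disjoint, connected divisors on a normal, proper variety $X$ lie in the fibers of a morphism to a curve, and that all but at most $\rho_w(X)-2$ of them are whole fibers. We give a short proof of this theorem, in every characteristic. The morphism is obtained from a single map to a semiabelian variety. There is no reduction to surfaces, no use of the Hodge index theorem, and no separate torsion case.
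\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the following theorem of F.~Bogomolov, A.~Pirutka and A.~Silberstein \cite[Theorem 1.1]{BPS}. The Weil divisor rank $\rho_w(X)$ is recalled in Definition \ref{rank}; for a smooth, projective variety it is the Picard number.

\begin{thm}\label{main}
Let $X$ be a normal, proper, integral variety of dimension $n\geq 2$ over an algebraically closed field $k$. Suppose that $\{D_i\}_{i\in I}$ are pairwise-disjoint, connected, reduced divisors on $X$, and that $\#I\geq\rho_w(X)+1$. Then $X$ admits a surjective morphism $f:X\to C$ with connected fibers onto a smooth, projective curve, which maps every $D_i$ to a point. Moreover, the set $\Sigma$ of those $i\in I$ for which $D_i$ is set-theoretically a whole fiber of $f$ satisfies $\#(I\setminus\Sigma)\leq\rho_w(X)-2$.
\end{thm}

The condition $n\geq 2$ is implicit in \cite{BPS}. On a curve the identity has every $D_i$ as a fiber, but $\rho_w(X)-2$ is negative.

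For smooth, complex projective varieties, and with one more divisor, the result is due to B.~Totaro \cite{Totaro}, whose proof rests on the Albanese map. J.~Pereira \cite{Pereira} gave an analytic proof using foliations defined by logarithmic forms. The proof in \cite{BPS} follows Totaro's. It cuts $X$ down to a surface, resolves the singularities, and applies the Hodge index theorem. It then distinguishes two cases, according to whether a homologically trivial combination of the $D_i$ is torsion. The non-torsion case requires Lefschetz theorems for class groups and for Albanese varieties, together with Picard--Albanese duality. A recent treatment of disjoint curves on surfaces \cite[\S5]{BPW} also goes through the Albanese variety.

We keep Totaro's idea of using a relation among some of the divisors to contract another one inside a quotient of an algebraic group. The group, however, is now an extension of an abelian variety by $\mathbb G_m$. A map to this group records the divisor of the relation, and not only its class, so it no longer matters whether the class is torsion. The outcome is a non-constant rational function that is regular along one of the $D_i$ (Proposition \ref{function}). An elementary lemma on vertical divisors turns this function into the fibration. Both numerical bounds come from the observation that any $\rho_w(X)$ of the divisors already satisfy a relation (Proposition \ref{relation}). None of the steps listed in the previous paragraph is needed.

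\section{Disjoint divisors on normal, proper varieties}

We first establish three general statements about divisors, and then apply them to the $D_i$. Throughout, varieties and curves are integral, and $|N|$ denotes the support of a divisor $N$.

A \emph{model} of a normal, proper variety $X$ is a birational morphism $\pi:Y\to X$ with $Y$ normal and projective. Models exist by Chow's lemma. We have $\pi_*\mathcal O_Y=\mathcal O_X$, so $\pi$ has connected fibers and the preimage of a connected closed set is connected. A rational map from a model to a projective variety becomes a morphism on a higher model, namely the normalized closure of its graph. In particular, any two models are dominated by a third.

\subsection{Divisors and Jacobians}

Let $X'$ be a normal, projective variety with smooth locus $U$, so that $\CH^1(X')=\Pic(U)$. Fix a prime $\ell$ invertible in $k$. Let $B^1(X')$ be the image of the cycle class map
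\[
\CH^1(X')\otimes\mathbb Q\longrightarrow H^2_{\et}(U,\mathbb Q_\ell(1)).
\]

\begin{df}[\cite{BPS}]\label{rank}
For $X$ normal and proper, $\rho_w(X)$ is the least value of $\dim_{\mathbb Q}B^1(X')$ as $X'$ ranges over the models of $X$.
\end{df}

Besides the existence of Jacobians and of quotients of algebraic groups, we use two classical theorems.
\begin{enumerate}
\item[(A)] \emph{The theorem of the base.} For a smooth, quasi-projective variety $U$ over $k$, the group $\NS(U)$ of divisors modulo algebraic equivalence is finitely generated. See \cite{LN}, and \cite[Th\'eor\`eme 3]{Kahn} for this formulation.
\item[(B)] \emph{The Weil--Barsotti theorem.} If $A$ is an abelian variety and $L\in\Pic^0(A)$, then the complement of the zero section in $L$ has the structure of a commutative algebraic group, an extension of $A$ by $\mathbb G_m$ \cite[Ch.~VII, no.~16]{SerreGroups}.
\end{enumerate}
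Algebraically trivial divisors have cycle class zero, so $\rho_w(X)$ is finite by (A).

\begin{df}
A Cartier divisor $N$ on a normal, projective variety $Y$ is \emph{abelian} if $\mathcal O_Y(N)\cong a^*L$ for some morphism $a:Y\to A$ to an abelian variety and some $L\in\Pic^0(A)$.
\end{df}

An abelian divisor has degree zero on every curve, and its pullback to a higher model is abelian.

\begin{lemma}\label{lift}
Let $D$ be a Weil divisor on $X'$ whose class in $B^1(X')$ is zero. Then there are a model $p:Y\to X'$, an abelian divisor $N$ on $Y$ and an integer $m\geq1$ such that $p_*N=mD$.
\end{lemma}

\begin{proof}
Some positive multiple of $D$ has class zero in $\varprojlim_r H^2_{\et}(U,\mu_{\ell^r})$. By the Kummer sequence, this multiple is divisible in $\Pic(U)$ by every power of $\ell$. By (A), its image in $\NS(U)$ is torsion. So $mD|_U$ is algebraically trivial for some $m\geq 1$. This means \cite[\S10.3]{Fulton} that
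\[
\mathcal O_U(mD)\cong\mathcal M_{t_1}\otimes\mathcal M_{t_0}^{-1}
\]
for a smooth, projective curve $T$, points $t_0,t_1\in T$, and a line bundle $\mathcal M$ on $U\times T$.

Twisting by line bundles from the two factors, we may assume that $\mathcal M$ has degree zero on the curves $\{u\}\times T$ and that $\mathcal M_{t_0}$ is trivial. Let $A$ be the Jacobian of $T$, and let $\mathcal P$ be the universal bundle on $A\times T$ with $\mathcal P_{t_0}$ trivial. Then $\mathcal M\cong(a\times 1)^*\mathcal P$ for a morphism $a:U\to A$. Hence $mD|_U$ is the divisor of a rational section $s$ of $a^*L$, where $L=\mathcal P_{t_1}\in\Pic^0(A)$. Take a model $Y$ on which $a$ is a morphism, and let $N$ be the divisor of $s$ on $Y$.
\end{proof}

\subsection{Vertical divisors}

The next lemma will be applied both to birational morphisms and to morphisms onto curves.

\begin{lemma}\label{vertical}
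Let $g:Y\to W$ be a projective, surjective morphism of normal varieties with connected fibers. Let $N\neq0$ be a Cartier divisor on $Y$ with $g(|N|)\neq W$, and suppose that $N\cdot\Gamma=0$ for every curve $\Gamma\subseteq|N|$ contracted by $g$. Then $|N|$ contains a fiber of $g$, and $g(|N|)$ has a component of codimension one in $W$.
\end{lemma}

\begin{proof}
Replace $W$ by an affine open subset meeting $g(|N|)$, and choose a regular function $h\neq0$ on $W$ vanishing on $g(|N|)$. Every component of $N$ occurs in the effective divisor $\tdiv(g^*h)$. Changing the sign of $N$ if necessary, we may assume that $N$ has a positive coefficient. There is then a largest rational number $t>0$ for which the $\mathbb Q$-Cartier divisor
\[
R=\tdiv(g^*h)-tN
\]
is effective, and some component of $N$ does not occur in $R$. Choose a closed point $y\in|N|\setminus|R|$, and let $F$ be the fiber through $y$. Since $g^*h$ vanishes on $F$, we have $F\subseteq|N|\cup|R|$.

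Let $F_0$ be an irreducible component of $F$ not contained in $|R|$. Then $F_0\subseteq|N|$, so $R$ has degree zero on every curve in $F_0$. It follows that $F_0$ is disjoint from $|R|$: otherwise, a curve in $F_0$ meeting $|R|$ and not contained in it would have positive degree. Thus each component of $F$ either lies in $|R|$ or misses it. As $F$ is connected and $y\notin|R|$, all of $F$ misses $|R|$.

So $W\setminus g(|R|)$ is an open neighborhood of $g(y)$, and over it we have $|N|=g^{-1}(\{h=0\})$. Both assertions follow.
\end{proof}

\subsection{Semiabelian varieties and rational functions}

We now come to the main step.

\begin{prop}\label{function}
Let $N\neq0$ be an abelian divisor on a normal, projective variety $Y$, and let $Z\subset Y$ be a nonempty, connected, closed subset disjoint from $|N|$. Then some non-constant rational function on $Y$ is regular at every point of $Z$.
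\end{prop}

\begin{proof}
Write $N$ as the divisor of a rational section $s$ of $a^*L$, where $a:Y\to A$ and $L\in\Pic^0(A)$. Let $G$ be the complement of the zero section in $L$, with the group law given by (B), written additively. On $V=Y\setminus|N|$ the section $s$ has no zeros or poles, so it defines a morphism $\sigma:V\to G$ lifting $a$.

Let $B\subseteq G$ be a complete subvariety through $0$ of the largest possible dimension. If $B'$ is any complete subvariety through $0$, then $B+B'$ is complete and irreducible and contains $B$, so $B+B'=B$. Taking $B'=-B$ shows that $B$ is a subgroup. Taking translates shows that every complete subvariety of $G$ lies in a coset of $B$. Hence the composite
\[
\psi:V\stackrel{\sigma}{\longrightarrow}G\longrightarrow G/B
\]
contracts each component of $Z$. As $Z$ is connected, $\psi(Z)$ is a single point $z$.

Suppose that $\psi$ is constant. Then $\sigma$ takes values in a coset of $B$, which is complete. Since $Y$ is normal, $\sigma$ extends, as a map to $G$, to the generic point of every prime divisor of $Y$. The extension still lifts $a$, so $s$ has neither a zero nor a pole along any prime divisor. This contradicts $N\neq0$.

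Thus $\psi$ is non-constant. Choose a regular function on an affine neighborhood of $z$ which is not constant on the image of $\psi$, and pull it back to $Y$.
\end{proof}

\subsection{Relations and the fibration}

Let $X$ and $\{D_i\}_{i\in I}$ be as in Theorem \ref{main}, and put $\rho=\rho_w(X)$.

\begin{prop}\label{relation}
For every $J\subset I$ with $\#J=\rho$, there are a model $\pi:Y\to X$ and an abelian divisor
\[
N=\sum_{j\in J}N_j,\qquad |N_j|\subseteq\pi^{-1}(D_j),
\]
on $Y$, in which at least two of the $N_j$ are nonzero. Each $N_j$ is Cartier and has degree zero on every curve in $\pi^{-1}(D_j)$.
\end{prop}

\begin{proof}
Let $X'$ be a model of $X$ with $\dim B^1(X')=\rho$, and let $H$ be an ample divisor on $X'$. For each $i\in I$, let $P_i\subset X'$ be the strict transform of a component of $D_i$. The $P_i$ are pairwise-disjoint prime divisors. The $\rho+1$ classes of $H$ and of the $P_j$, $j\in J$, are linearly dependent. By Lemma \ref{lift}, there are a model $p:Y\to X'$ and an abelian divisor $N$ on $Y$ such that
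\[
p_*N=bH+\sum_{j\in J}\lambda_jP_j,
\]
where the integers $b,\lambda_j$ are not all zero.

The Cartier divisor $M=N-b\,p^*H$ has degree zero on the curves contracted by $p$. Over $W=X'\setminus\bigcup_{j\in J}P_j$ we have $p_*M=0$, so $p(|M|)\cap W$ has codimension at least two. By Lemma \ref{vertical}, $M$ vanishes on $p^{-1}(W)$.

Since $\#I>\rho$, we can pick $i\in I\setminus J$. Then $P_i\subset W$, and since $\dim P_i\geq1$ there is a curve $\Gamma\subseteq p^{-1}(P_i)$ not contracted by $p$. It is disjoint from $|M|$, so
\[
0=M\cdot\Gamma=-b\,(H\cdot p_*\Gamma).
\]
Therefore $b=0$, and $N=M$ is supported on $\bigcup_{j\in J}p^{-1}(P_j)$. Moreover,
\[
\sum_{j\in J}\lambda_j\,(P_j\cdot H^{n-1})=N\cdot(p^*H)^{n-1}=0.
\]
Each $P_j\cdot H^{n-1}$ is positive, so at least two of the $\lambda_j$ are nonzero.

Let $\pi$ be the composite $Y\to X'\to X$, and let $N_j$ be the part of $N$ lying in $\pi^{-1}(D_j)$. It is nonzero when $\lambda_j\neq0$. By disjointness, $N_j$ agrees with $N$ on a neighborhood of $\pi^{-1}(D_j)$, and it is zero away from $\pi^{-1}(D_j)$. This gives the last assertion.
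\end{proof}

The conclusions of Proposition \ref{relation} are preserved by pullback to a higher model.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{relation} to any set of $\rho$ indices. We obtain a divisor $N$ and an index $i$ with $N_i\neq0$. Since $\#I\geq\rho+1$, we may apply it again to a set of $\rho$ indices not containing $i$, and obtain an abelian divisor $N'\neq 0$. We may assume that $N$ and $N'$ lie on the same model $\pi:Y\to X$. The closed sets $Z_j=\pi^{-1}(D_j)$, $j\in I$, are connected and pairwise disjoint, and $Z_i$ does not meet $|N'|$.

Proposition \ref{function}, applied to $N'$, gives a non-constant rational function $\varphi$ which is regular along $Z_i$. As $Z_i$ is complete and connected, $\varphi$ is constant on it. Passing to a higher model, we may assume that $\varphi:Y\to\mathbb P^1$ is a morphism. Let
\[
Y\stackrel{g}{\longrightarrow}C\longrightarrow\mathbb P^1
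\]
be its Stein factorization. The projective curve $C$ is normal, hence smooth, and $g(Z_i)$ is a point $c$. By Lemma \ref{vertical}, applied to $N_i$, the set $Z_i$ contains a fiber of $g$. Therefore $Z_i=g^{-1}(c)$.

If a connected closed subset of $Y$ is disjoint from $Z_i$, its image in $C$ is connected and closed and omits $c$, so it is a point. Thus $g$ contracts every $Z_j$. It also contracts every fiber of $\pi$, since such a fiber is connected and either lies in $Z_i$ or misses it. Because $\pi$ is proper and $\pi_*\mathcal O_Y=\mathcal O_X$, it follows that $g=f\circ\pi$ for a morphism $f:X\to C$. This morphism is surjective, has connected fibers, and maps every $D_j$ to a point.

It remains to bound $I\setminus\Sigma$. Let $J\subset I$ be any set of $\rho$ indices, and now let $\pi$ and $N$ be given by Proposition \ref{relation} for this $J$. Whenever $N_j\neq0$, Lemma \ref{vertical} shows that $\pi^{-1}(D_j)$ contains a fiber of $f\circ\pi$, so that $j\in\Sigma$. Hence every set of $\rho$ indices contains at least two elements of $\Sigma$. In particular $\rho\geq2$. If $I\setminus\Sigma$ contained $\rho-1$ indices, adding any other index would give a set of $\rho$ indices with at most one element of $\Sigma$. We conclude that $\#(I\setminus\Sigma)\leq\rho-2$.
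\end{proof}

\medskip
\noindent\textbf{Acknowledgements.}
In addition to the debt to \cite{Totaro} and \cite{BPS} described in the introduction, several ingredients come from elsewhere. Lemma \ref{lift} is a form of the classical description of algebraically trivial Weil divisors by maps to abelian varieties; a modern account of that theory is in \cite{Kollar}. Lemma \ref{vertical} combines the numerically trivial cases of Zariski's lemma and of the negativity lemma \cite[Lemma 3.39]{KM}, and subtracting an extremal multiple is a familiar way to prove such statements. The map $\sigma$ in Proposition \ref{function} is the construction underlying Serre's generalized Albanese variety \cite{SerreAlb}. It can be viewed as an algebraic counterpart of the logarithmic forms used in \cite{Pereira}.

\end{document}
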